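\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
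\newcommand{\Mb}{\overline M}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\cH}{\mathcal H}
\newcommand{\dR}{\mathrm{dR}}

\title{Maps Between Moduli Spaces of Connections\\ and Algebraic Solutions of Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the algebraic maps from the phase space of the Painlev\'e VI equation, with generic exponents, to moduli spaces of rank 2 connections on an arbitrary curve. A non-constant map whose image contains an irreducible connection is either a pullback by a ramified cover, or the convolution with an algebraic isomonodromic deformation having a single moving pole of reflection type. Consequently every such map is also algebraic on the monodromy side, finite, and symplectic up to an integer factor. In the other direction, every algebraic solution of Painlev\'e VI with irreducible monodromy and non-resonant exponents defines a map. This yields a $2\times2$ Lax pair whose spectral parameter lies on the solution curve. If the solution has at least five branches, the image is a surface which is algebraic on both sides of the Riemann--Hilbert correspondence and is not the pullback of a moduli space by any ramified cover.
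\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective complex curve with finitely many marked points. The rank 2 logarithmic connections with prescribed exponents at these points form an algebraic symplectic variety, and so do their monodromy representations. The Riemann--Hilbert correspondence between the two is transcendental. A ramified cover of curves nevertheless induces a map of moduli spaces which is algebraic for both structures. Loray and Ram\'irez \cite{LR} give a complete description of one such map, found in \cite{DL}, and show that it multiplies the symplectic form by the degree of the cover.

This leads to two questions. What are \emph{all} the algebraic maps between moduli spaces of rank 2 connections? Are they accounted for by ramified covers and the known symmetries?

We answer them when the source is the moduli space $M$ of connections on $\P^1$ with four poles, which is the phase space of the Painlev\'e VI equation. No restriction is placed on the genus, the poles or the exponents of the target. The second question has a negative answer. The missing maps send a local system $L$ to the local system on $X$ with fibers
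\begin{equation}\label{eq:conv}
 \Phi_K(L)_x=H^1\big(\P^1,\,j_*(K_x\otimes L)\big).
\end{equation}
Here $(K_x)_{x\in X}$ is an algebraic isomonodromic deformation of any rank, subject to local conditions which make this space two-dimensional. We call such a deformation a \emph{kernel}.

\subsection{Structure of the paper}

Section~\ref{sec:general} contains the basic definitions. The map $\Phi_K$ is constructed in Section~\ref{sec:conv} and studied on the monodromy side in Section~\ref{sec:top}. Section~\ref{sec:recap} explains the genericity assumption and collects the known facts that we use. The main results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:infinity}--\ref{sec:pvi}. They may be summarized as follows.

For generic exponents, every non-degenerate map defined on $M$ is a pullback or a convolution \eqref{eq:conv} (Theorem~\ref{thm:class}). Only algebraicity on the side of connections is assumed. Algebraicity on the monodromy side is a consequence, and so is the identity $\Phi^*\omega_X=d\,\omega$ for a positive integer $d$ (Corollary~\ref{cor:auto}).

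Each algebraic solution of Painlev\'e VI with irreducible monodromy provides a kernel. When the solution has at least five branches, the image of the resulting map does not come from a ramified cover (Theorem~\ref{thm:pvi}). For instance, Boalch's Klein solution maps a Painlev\'e VI surface into the moduli space of connections on $\P^1$ with seven unipotent singular points.

\subsection{Related work}

Arinkin and Lysenko \cite{AL2} determined the isomorphisms between the surfaces $M$. The folding transformations of Painlev\'e VI are studied in \cite{TOS,MV}, and pullbacks to other curves in \cite{DL,LR}. Horn and Schwab \cite{HS} consider the analogous surfaces in moduli spaces of Higgs bundles. For a kernel of rank 1, formula \eqref{eq:conv} is Katz's middle convolution \cite{Katz}, which gives Okamoto's symmetry (see \cite{Boalch}). It is applied to local systems of geometric origin in \cite{LL}. For general families, the formalism is that of Dettweiler and Wewers \cite{DW}.

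In rank 1, Simpson \cite{Simpson} proved that subvarieties which are algebraic on both sides of the Riemann--Hilbert correspondence are translates of subtori. In rank 2, Lam \cite{Lam} has recently conjectured that two particular fourfolds, attached to the flex and Desboves loci, have this property although they do not come from covers. The surfaces of Theorem~\ref{thm:pvi} show the same phenomenon in dimension two. We do not address that conjecture.

The transform used to recover the kernel is Arinkin's \cite{Arinkin}. We need only the easier of his two orthogonality relations, which we reprove by the argument of Mumford and Mukai \cite{Mumford,Mukai}. Section~\ref{sec:infinity} adapts Langton's method of elementary transformations \cite{Langton}.

\subsection{Notation}

A regular singular connection and its local system are denoted by the same letter. The symbol $X^\circ$ stands for a non-empty affine open subset of the connected curve $X$, which we shrink when necessary. For a local system on a punctured surface, $j_*$ is the underived extension across the punctures. A \emph{pseudo-reflection} is an invertible matrix $R$ with $\rk(R-1)=1$.

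\section{General aspects about connections with four poles}\label{sec:general}

Fix $D=\{t_1,\dots,t_4\}\subset\P^1$, put $U=\P^1\setminus D$, and choose $\nu_1,\dots,\nu_4\in\C$ with $2\nu_i\notin\Z$. Let $M$ be the moduli space of irreducible logarithmic $\mathfrak{sl}_2$-connections on $(\P^1,D)$ whose residue at $t_i$ has eigenvalues $\pm\nu_i$. It is a smooth connected surface with an algebraic symplectic form $\omega$. It carries a universal connection $\cL$, normalized by trivializing the $\nu_1$-eigenline at $t_1$.

Let $\Rep$ be the corresponding variety of $\mathrm{SL}_2$-characters of $\pi_1(U)$. It is an affine cubic surface, whose three coordinates are the traces along simple loops separating $D$ into two pairs. Monodromy identifies $M$ analytically with the irreducible locus of $\Rep$; see \cite{IIS}.

\begin{Definition}
A \emph{map} $\Phi$ from $M$ to the rank 2 connections on $X$ is a rank 2 algebraic vector bundle $\cH$ on $X^\circ\times M$ with an algebraic connection along $X^\circ$, such that each $\Phi(L)=\cH|_{X^\circ\times\{L\}}$ has regular singularities. The map is \emph{non-degenerate} if some $\Phi(L)$ is irreducible and the monodromy character of $\Phi(L)$ is not independent of $L$. Two maps are \emph{equivalent} if they give the same character for every $L$.
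\end{Definition}

Thus a map is a morphism to the moduli stack. In particular, any morphism from $M$ to a fine moduli space of logarithmic or parabolic connections defines one.

Let $V$ be a local system on a surface $Z$ minus finitely many points, with local monodromies $T_p$. We shall often use the formula
\begin{equation}\label{eq:euler}
 \chi(Z,j_*V)=\chi(Z)\rk V-\sum_p\rk(T_p-1).
\end{equation}
Suppose that $Z=\P^1$ and that $V$ comes from a logarithmic connection $\cV$ whose residues have no non-zero integer eigenvalue. Then $H^\bullet(\P^1,j_*V)$ is the hypercohomology of the \emph{middle de Rham complex}
\begin{equation}\label{eq:mid}
 \cV\longrightarrow\cV^{\rm mid},
\end{equation}
where $\cV^{\rm mid}$ consists of the logarithmic $\cV$-valued 1-forms whose residue at each pole lies in the image of the residue of the connection. The full logarithmic complex computes the cohomology of the punctured curve \cite{Deligne}.

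\section{The convolution map}\label{sec:conv}

\begin{Definition}\label{def:kernel}
A \emph{kernel} consists of a non-constant map $\pi\colon X\to\P^1$, with $\pi(X^\circ)\subset U$, and a local system $K$ on the complement of the graph of $\pi$ in $X^\circ\times U$. Its restrictions $K_x$ to $U\setminus\{\pi(x)\}$ are required to satisfy:
\begin{enumerate}\itemsep=0pt
\item $K_x$ is irreducible;
\item its monodromy at $\pi(x)$ is a pseudo-reflection;
\item its monodromy at $t_i$ is diagonalizable, with eigenvalues in $\{e^{\pm2\pi\mathrm i\nu_i}\}$.
\end{enumerate}
\end{Definition}

Consider a local system with these three properties whose isomorphism class has a finite orbit when the fifth pole moves around $U$. It defines a kernel over the cover $X^\circ\to U$ associated with the orbit. Indeed $\pi_1(X^\circ)$ is free, so it suffices to choose an intertwiner for each generator.

\subsection{The map on representations and on connections}

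\begin{Proposition}\label{prop:conv}
For any kernel, \eqref{eq:conv} is a local system of rank $2$ on $X^\circ$. Its character depends algebraically on $L\in\Rep$, and it is the monodromy of a map $\Phi_K$ defined on $M$.
\end{Proposition}

\begin{proof}
Let $r=\rk K$. Since $K_x$ is irreducible and singular at $\pi(x)$, while $L$ is not singular there, the groups $H^0$ and $H^2$ of $j_*(K_x\otimes L)$ vanish. The rank of $T_p-1$ is $r$ at each $t_i$ and $2$ at $\pi(x)$. By \eqref{eq:euler}, the Euler characteristic is $4r-4r-2=-2$.

The group $H^1$ is the space of parabolic cocycles modulo coboundaries. All ranks involved are constant, so it forms an algebraic vector bundle over the variety of monodromy matrices of $L$, with an algebraic action of $\pi_1(X^\circ)$. The traces are invariant regular functions, hence functions on $\Rep$.

Now take the Deligne extension of $K$ to $X^\circ\times\P^1$ with exponents $\pm\nu_i$ along $t_i$ and no non-zero integer exponent along the graph. Tensor it with $\cL$ and form the complex \eqref{eq:mid} relative to $X^\circ\times M$. The residues have constant rank, so this is a complex of vector bundles. By the first paragraph, its direct image is a rank 2 bundle placed in degree one. This bundle carries the Gauss--Manin connection along $X^\circ$, which is algebraic and regular singular \cite{Deligne}.
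\end{proof}

\subsection{The kernel of an algebraic solution of Painlev\'e VI}\label{sec:pvikernel}

Write $D=\{0,1,\infty,t\}$ with $t_4=t$. A solution of Painlev\'e VI with irreducible monodromy is algebraic when the corresponding point of $\Rep$ has a finite orbit as the fourth pole moves in $\P^1\setminus\{0,1,\infty\}$; see \cite{LT}. The size $d$ of the orbit is the \emph{number of branches}.

Let $\pi\colon X\to\P^1$ be the associated cover, of degree $d$ and unramified outside $0,1,\infty$. As above, there is a rank 2 local system $K^0$ on the total space over $X\setminus\pi^{-1}\{0,1,\infty\}$, such that $K^0_x$ has poles at $0,1,\infty,\pi(x)$ with exponents $\pm\nu_1,\dots,\pm\nu_4$. With $z$ the coordinate on $\P^1$, put
\begin{equation}\label{eq:pvikernel}
 K=K^0\otimes\left(\frac{z-\pi(x)}{z-t}\right)^{\nu_4}.
\end{equation}
The exponents of $K_x$ are $0,2\nu_4$ at $\pi(x)$, and $-\nu_4,-\nu_4$ at $t$. Hence $K$ is a kernel over $X^\circ=\pi^{-1}(U)$. Note that the $K^0_P$, for $P\in\pi^{-1}(t)$, are $d$ distinct irreducible points of $\Rep$.

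\section{The monodromy side}\label{sec:top}

Let $(\pi,K)$ be any kernel. We show that $\Phi_K$ shares several properties with the pullback by $\pi$.

\begin{Lemma}\label{lem:local}
The eigenvalues of the local monodromies of $\Phi_K(L)$ do not depend on $L$.
\end{Lemma}

\begin{proof}
Let $x$ turn around a point $P\in X\setminus X^\circ$ with ramification index $w$, and let $\Delta$ be a small open disc centered at $\pi(P)$. With coefficients in $j_*(K_x\otimes L)$, the exact sequence
\begin{equation}\label{eq:local}
 H^1_c(\Delta)\longrightarrow H^1(\P^1)\longrightarrow H^1(\P^1\setminus\Delta)
\end{equation}
is compatible with the local monodromy. On the right, this monodromy is induced by an automorphism of $K_x|_{\P^1\setminus\Delta}$. On the left, we trivialize the family by rotating $\Delta$. The monodromy is then induced by an automorphism of $K_x|_\Delta$, tensored with the $w$-th power of the local monodromy of $L$ at $\pi(P)$. So the eigenvalues lie in a finite set independent of $L$, and $\Rep$ is connected.
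\end{proof}

By this lemma, the Goldman form $\omega_X$ of the target can be pulled back to the open set where $\Phi_K(L)$ is irreducible and has its generic local conjugacy classes. This form depends only on the projectivized representation.

\begin{Proposition}\label{prop:top}
Let $\gamma\subset U$ be a simple loop separating $D$ into two pairs and avoiding $\pi(X\setminus X^\circ)$ and the critical values of $\pi$. Let $\lambda^{\pm1}$ be the eigenvalues of $L$ along $\gamma$, and let $\tilde\gamma$ be a component of $\pi^{-1}(\gamma)$ of degree $w$. Then the eigenvalues of $\Phi_K(L)$ along $\tilde\gamma$ are $c\lambda^{\pm w}$, with $c$ independent of $L$. Moreover $\Phi_K$ is a finite morphism of character varieties, even after projectivization, and
\[
 \Phi_K^*\omega_X=(\deg\pi)\,\omega .
\]
\end{Proposition}

\begin{proof}
Let $A$ be a thin open annulus around $\gamma$, with complementary closed discs $\Delta_1,\Delta_2$. For $\pi(x)\notin\Delta_a$, the monodromy of $K_x$ along $\partial\Delta_a$ lies in finitely many conjugacy classes. By continuity we may take $\lambda$ general, so that $K_x\otimes L$ has no cohomology on $\partial\Delta_a$. It then has none on $\Delta_a$ either, since $H^0=H^2=0$ there and \eqref{eq:euler} gives $\chi=2r-r-r=0$.

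By Mayer--Vietoris, the restriction of $\Phi_K(L)$ to $\pi^{-1}(\P^1\setminus\Delta_a)$ is therefore a functor of $L|_{\P^1\setminus\Delta_a}$. Let $L|_A=L_+\oplus L_-$ be the decomposition into eigenlines. Over $\pi^{-1}(A)$ we get
\begin{equation}\label{eq:split}
 \Phi_K(L)_x=H^1\big(A,j_*K_x\otimes L_+\big)\oplus H^1\big(A,j_*K_x\otimes L_-\big),
\end{equation}
and both summands are lines by \eqref{eq:euler}.

As $x$ runs along $\tilde\gamma$, rotate $A$ so as to keep $\pi(x)$ fixed. The monodromy on the two summands is then induced by $\alpha\otimes\lambda^{\pm w}$, where $\alpha$ is an automorphism of $K_x|_A$ independent of $L$. Exactly one generalized eigenspace of $\alpha$ is singular at $\pi(x)$, and only that one contributes to \eqref{eq:split}. Its eigenvalue is the constant $c$.

Since $\lambda^w+\lambda^{-w}$ is a monic polynomial in $\lambda+\lambda^{-1}$, the three coordinates of $\Rep$ are integral over the functions $\tr^2/\det$ of $\Phi_K(L)$. This proves finiteness.

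Finally, reglue $L$ over $A$ by the automorphism $(e^s,e^{-s})$ of $L_+\oplus L_-$. By Goldman's theorem \cite{Goldman86,Goldman97}, this is the Hamiltonian flow of $\log\lambda$, up to a universal constant. By functoriality, $\Phi_K(L)$ is reglued by the same automorphism of \eqref{eq:split} along every $\tilde\gamma$. The Hamiltonian of the latter flow pulls back to $\sum w\log\lambda=(\deg\pi)\log\lambda$. Thus $\Phi_K^*\omega_X$ and $(\deg\pi)\omega$ have the same contraction with a non-zero vector field. As $\Rep$ is a surface, they are equal.
\end{proof}

\section{Genericity assumption and recap of known results}\label{sec:recap}

\begin{Definition}
The exponents are \emph{generic} if $2\nu_i\notin\Z$ for all $i$, and $\pm\nu_1\pm\nu_2\pm\nu_3\pm\nu_4\notin\Z$ for all choices of signs.
\end{Definition}

Under this assumption all connections with exponents $\pm\nu_i$ are irreducible. We use the following facts from \cite{AL1,Arinkin}.

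\medskip\noindent\textbf{(F1)} The surface $M$ is rational and $H^0(M,\cO)=\C$.

\medskip\noindent\textbf{(F2)} Consider the $\hbar$-connections with residual eigenvalues $\pm\hbar\nu_i$ for which either $\hbar\ne0$, or $\hbar=0$ and the Higgs field is not nilpotent. Modulo scaling, and after removing the automorphisms $\pm1$, they form a smooth proper Deligne--Mumford stack $\Mb$. The locus $\hbar=0$ is a smooth divisor $B$ with complement $M$. The bundle $\cL$ extends to $\Mb\times\P^1$. Its connection has a simple pole along $B$, whose leading term is the Higgs field.

\medskip\noindent\textbf{(F3)} Let $p\colon C\to\P^1$ be the elliptic curve branched over $D$, with origin over $t_1$, and put $J=\Pic^2(C)$. The spectral correspondence gives $B=[J/\iota]$, where $\iota$ is induced by the elliptic involution. The bundle $\cO(B)|_B$ is trivial on $J$, with $\iota$ acting by $-1$. On $J\times\P^1$ we have $\cL=(1\times p)_*\cP$, where $\cP$ is the Poincar\'e bundle. Its restrictions $\cP_c$ to $J\times\{c\}$ identify $C$ with $\Pic^0(J)$, and $\iota^*\cP_c=\cP_{-c}$.

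\medskip
Degrees of bundles on $B$ will be measured on $J$. By (F3), the determinant of the cohomology of $\cL\otimes\cO_{\P^1}(-1)$ is a line bundle on $\Mb$ of degree $\pm1$ on $B$.

\section{Statement of the main results}\label{sec:main}

\begin{Theorem}\label{thm:class}
Assume that the exponents are generic, and let $X$ be any curve. Every non-degenerate map from $M$ to the rank $2$ connections on $X$ is equivalent to one of the following:
\begin{enumerate}\itemsep=0pt
\item a pullback $L\mapsto W\otimes\pi^*L$, where $\pi\colon X\to\P^1$ is a ramified cover and $W$ is a fixed local system of rank $1$;
\item the convolution $\Phi_K$ with a kernel $(\pi,K)$.
\end{enumerate}
\end{Theorem}

The proof occupies Sections~\ref{sec:infinity} and~\ref{sec:kernel}.

\begin{Corollary}\label{cor:auto}
For generic exponents, every non-degenerate map $\Phi$ defined on $M$ induces a finite algebraic morphism of character varieties. It satisfies $\Phi^*\omega_X=d\,\omega$ for a positive integer $d$.
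\end{Corollary}

\begin{proof}
For convolutions, apply Propositions~\ref{prop:conv} and~\ref{prop:top}. Pullbacks are clearly algebraic and have eigenvalues $c\lambda^{\pm w}$ along $\tilde\gamma$, so the last two paragraphs of the proof of Proposition~\ref{prop:top} apply to them as well (compare \cite[Section~4]{LR}).
\end{proof}

The next theorem shows that convolutions give new maps. It requires only $2\nu_i\notin\Z$. Let $f\colon X\to Y$ be a ramified cover, possibly of degree one, and let $T\subset Y$ be finite. Let $R$ be an irreducible component of the variety of $\mathrm{PGL}_2$-characters of $\pi_1(Y\setminus T)$ with prescribed values of $\tr^2/\det$ at the punctures. We call $f^*R$ a \emph{pullback locus}.

\begin{Theorem}\label{thm:pvi}
Let $K$ be the kernel \eqref{eq:pvikernel} of an algebraic solution of Painlev\'e VI with irreducible monodromy and $d$ branches.
\begin{enumerate}\itemsep=0pt
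\item At each of the $d$ points $P\in\pi^{-1}(t)$, the local monodromy of $\Phi_K(L)$ is unipotent. It is trivial if and only if $L\cong K_P^0$.
\item If $d\ge2$, the projective monodromy of a general $\Phi_K(L)$ is Zariski dense in $\mathrm{PGL}_2$.
\item If $d\ge5$, the projectivized image of $\Phi_K$ is a surface which is not a pullback locus.
\end{enumerate}
\end{Theorem}

The proof is given in Section~\ref{sec:pvi}. The number $d$ is unbounded, as is shown by the dihedral solutions with $\nu_i=\frac14$ \cite{Hitchin}. The full list of algebraic solutions is in \cite{LT}.

\begin{Remark}\label{rem:lax}
The curve $X$ and the local system $K^0$ do not depend on $t$. The construction of $\Phi_K$ is therefore algebraic in $t$, and locally constant in $t$ on the monodromy side. By finiteness, a deformation $L_t$ is isomonodromic if and only if the character of $\Phi_K(L_t)$ is constant. In other words, $\Phi_K$ is a $2\times2$ Lax pair for Painlev\'e VI with spectral parameter on $X$.
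\end{Remark}

\begin{Remark}
Theorem~\ref{thm:class} reduces the search for maps to the search for finite orbits of local systems satisfying Definition~\ref{def:kernel}. We do not list these orbits in higher rank, and we do not claim that a map determines its kernel.
\end{Remark}

\section{The behavior of a map at infinity}\label{sec:infinity}

In this section and the next, the exponents are generic and $\Phi$ is a non-degenerate map. Put $k=\C(X)$ and fix a non-zero derivation $\partial$ of $k$ over $\C$. We regard $\cH$ as a bundle on $M_k$ with an action of $\partial$. Finitely many objects over $k$ can always be spread out over $X^\circ$.

By (F1), we have $H^0(M_k,\cO)=k$ and every line bundle on $M_k$ comes from $M$. An action of $\partial$ on a line bundle thus differs from the trivial action by an element of $k$. In particular, \emph{a family of rank $1$ connections parametrized by $M$ has constant monodromy}.

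\begin{Lemma}\label{lem:simple}
The only endomorphisms of the bundle $\cH$ on $M_k$ are the scalars.
\end{Lemma}

\begin{proof}
Let $E$ be the space of traceless endomorphisms, and suppose that $E\neq0$. It is stable under $\partial$, and $\tr(ab)\in k$ for $a,b\in E$.

If this bilinear form vanishes, the elements of $E$ are nilpotent and proportional to each other at the generic point. Their common kernel is then $\partial$-stable. So the general $\Phi(L)$ is reducible, which is impossible because irreducibility is an open condition.

Otherwise some element of $E$ has two distinct eigenvalues in an extension of $k$ of degree at most two. Over this extension $\cH=N_1\oplus N_2$. The off-diagonal entries $b,b'$ of the connection are sections of $N_1N_2^{-1}$ and of its dual, so $bb'$ is constant on $M$. If $bb'\ne0$, then $N_1\cong N_2$ and the whole connection matrix is constant on $M$. If $bb'=0$, the connection is triangular, and its diagonal part has constant monodromy. In both cases the character of $\Phi(L)$ is constant on a subgroup of index at most two. As $\tr(g)^2=\tr(g^2)+2\det(g)$, it is constant. This is a contradiction.
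\end{proof}

\begin{Lemma}\label{lem:ss}
The bundle $\cH$ extends to a bundle $\Hb$ on $\Mb_k$ whose restriction to $J$ is semistable.
\end{Lemma}

\begin{proof}
Take any locally free extension $\Hb$, for instance the double dual of a coherent extension. The canonical bundle of $\Mb$ is trivial on $M$. So Lemma~\ref{lem:simple} and Serre duality show that $h^0$ and $h^2$ of $\End\Hb$ are at most one. Hence
\begin{equation}\label{eq:bound}
 \chi\big(\End\Hb\big)\le2 .
\end{equation}

Suppose that $\Hb|_J$ is unstable. Its destabilizing sequence is unique, so it descends to a sequence $0\to N\to\Hb|_B\to Q\to0$. Put $\Lambda=N\otimes Q^{-1}$ and $\delta=\deg\Lambda>0$. The elementary transformation $\Hb'=\ker(\Hb\to Q)$ is another extension of $\cH$, with
\[
 0\longrightarrow Q(-B)\longrightarrow\Hb'|_B\longrightarrow N\longrightarrow0 .
\]
The quotients of $\End\Hb$ and $\End\Hb'$ by their intersection are $\Lambda^{-1}$ and $\Lambda(B)$ respectively. Therefore
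\[
 \chi\big(\End\Hb'\big)-\chi\big(\End\Hb\big)=\chi\big(B,\Lambda(B)\big)-\chi\big(B,\Lambda^{-1}\big)\ge h^0\big(B,\Lambda(B)\big).
\]

If $\Hb'|_J$ is again unstable, its destabilizing line maps non-trivially to $N$. So $\delta'\le\delta$, and equality forces $\Lambda'=\Lambda(B)$. If the process never stops, $\delta$ is eventually constant. From then on, two consecutive steps increase $\chi$ by at least
\[
 h^0\big(B,\Lambda(B)\big)+h^0\big(B,\Lambda(2B)\big)=h^0(J,\Lambda)=\delta,
\]
where we have used (F3). This contradicts \eqref{eq:bound}.
\end{proof}

\begin{Lemma}
The degree of $\Hb|_J$ is even.
\end{Lemma}

\begin{proof}
Otherwise $\Hb|_J$ is geometrically stable. Let $m\geq0$ be minimal with $\partial\Hb\subset\Hb(mB)$. If $m>0$, the leading term of $\partial$ is a non-zero endomorphism of $\Hb|_J$, hence a non-zero scalar. Then $\partial$ has a pole on $\det\Hb$, contrary to the description of line bundles given above. So $m=0$, and the family of connections extends over $\Mb$. Its traces are holomorphic functions on a compact connected space, hence constant. This contradicts non-degeneracy.
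\end{proof}

Tensoring $\cH$ with a line bundle from $\Mb$ does not change $\Phi(L)$. We may thus assume that $\Hb|_J$ is semistable of degree zero. Over $\bar k$ its Jordan--H\"older factors are $\cP_{c_1},\cP_{c_2}$, and the divisor $c_1+c_2$ is invariant under $c\mapsto-c$. Put $\Sigma=\{p(c_1),p(c_2)\}$. There are two cases.
\begin{description}\itemsep=0pt
\item[Case I:] $c_2=-c_1\ne c_1$. Then $\Sigma$ is a single point $\pi\in U(k)$, that is, a map $\pi\colon X\to\P^1$, possibly constant.
\item[Case II:] both $c_1$ and $c_2$ are $2$-torsion points. Then $\Sigma\subset D$.
\end{description}

\section{Recovering the kernel}\label{sec:kernel}

\subsection{The transform of a map}

Let $\pr\colon\Mb_k\times\P^1\to\P^1_k$ be the projection and put $F=\Hb\otimes\cL^\vee$. Define
\[
 \cK_n=R^1\pr_*F(nB),\qquad \cK=\varinjlim\cK_n=R^1\pr_*\big(F|_{M_k\times\P^1}\big).
\]
The connection of $\cL^\vee$ induces a logarithmic connection $\nabla$ on the quasi-coherent sheaf $\cK$. The connection of $\cH$ induces an action of $\partial$ commuting with $\nabla$.

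For a holonomic $\mathcal D$-module on a curve, the \emph{multiplicity} at a point is the multiplicity of the cotangent fiber in the characteristic cycle.

\begin{Lemma}\label{lem:transform}
The other direct images of $F|_{M_k\times\P^1}$ vanish, and $\cK$ is a vector bundle outside $\Sigma$. In Case~I, the $\mathcal D$-module $\cK|_U$ is holonomic with multiplicity one at $\pi$. In that case the residue of $\cK$ at $t_i$ is diagonalizable, with eigenvalues in $\{\pm\nu_i\}$.
\end{Lemma}

\begin{proof}
By (F3), we have $\cL^\vee=(1\times p)_*(\cP^{-1}\otimes\omega_{C/\P^1})$ on $J\times\P^1$. The Fourier--Mukai transform of $\cP_c$ is a skyscraper sheaf at $c$, placed in degree one \cite{Mukai}. So the direct image of $F|_{J\times\P^1}$ is a sheaf of length two supported on $\Sigma$, placed in degree one. The direct image $G_n$ of $F(nB)|_{B\times\P^1}$ is one of its two $\iota$-eigenspaces. In Case~I the involution exchanges $c_1$ and $c_2$, so each $G_n$ has length one.

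It follows that $\pr_*F(nB)$ does not depend on $n\in\Z$. Its sections vanish to all orders along $B$, so it is zero. For $z\notin\Sigma$, the groups $H^j(\Mb_k,F_z(nB))$ do not depend on $n$. For any $z$, the group $H^0$ vanishes when $n\ll0$, and by Serre duality $H^2$ vanishes when $n\gg0$. Hence $\cK=\cK_n$ is a vector bundle outside $\Sigma$, compatible with base change. Also $R^2\pr_*F(nB)=0$ for $n\gg0$, which gives exact sequences
\[
 0\longrightarrow\cK_{n-1}\longrightarrow\cK_n\longrightarrow G_n\longrightarrow0\qquad(n\gg0).
\]

By (F2), $\nabla$ sends $\cK_n$ to $\cK_{n+1}\otimes\Omega^1(D)$. The induced map from $G_n$ to $G_{n+1}$ is given by the Higgs field, which is invertible over $U$. In Case~I, the $\cK_n$ thus form a good filtration of $\cK|_U$, whose graded pieces eventually have length one at $\pi$. Finally, the residue of $\cL^\vee$ at $t_i$ has square $\nu_i^2$, and so does the residue it induces on the fiber of $\cK$.
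\end{proof}

\subsection{Inversion}

\begin{Lemma}\label{lem:inv}
For every $L\in M$ there is an exact sequence, compatible with $\partial$,
\begin{multline}\label{eq:les}
 0\to H^0_{\dR}(U_k,\cK\otimes L)\to\bigoplus_iH^0(M_k,F_{t_i})\to\Phi(L)\\
 \to H^1_{\dR}(U_k,\cK\otimes L)\to\bigoplus_iH^1(M_k,F_{t_i})\to0 .
\end{multline}
\end{Lemma}

\begin{proof}
Consider the complex \eqref{eq:mid} for $\cV=\Hom(\cL,L)$ on $M\times\P^1$, and let $\mathcal C$ be its direct image on $M$. It is a perfect complex in degrees $0,1,2$, of Euler characteristic zero by \eqref{eq:euler}. Its fiber at $L'\not\cong L$ has no $H^0$ or $H^2$, and is therefore acyclic. Since $M$ is a smooth surface, Mumford's lemma \cite[\S13]{Mumford} shows that $\mathcal C$ has cohomology only in degree two.

This cohomology sheaf has a one-dimensional fiber at $L$. So it equals $\cO_Z$ for a finite subscheme $Z$ supported at $L$. By Serre duality on $Z\times\P^1$, its generator gives a horizontal isomorphism $L\otimes\cO_Z\to\cL|_Z$. Thus the inclusion $Z\to M$ is constant, and $Z$ is the reduced point $L$.

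The quotient of the full logarithmic complex by \eqref{eq:mid} is the sum of the cokernels of the residues, placed in degree one. The cokernel at $t_i$ is the sum of the two spaces of homomorphisms between eigenlines with equal eigenvalue, so it is isomorphic to $\cL^\vee_{t_i}$. We obtain a triangle on $M$:
\[
 \cO_L[-2]\longrightarrow R\Gamma_{\dR}\big(U,\cL^\vee\otimes L\big)\longrightarrow\bigoplus_i\cL^\vee_{t_i}[-1].
\]
Tensor it with $\cH$ and apply $R\Gamma(M_k,\cdot)$. By Lemma~\ref{lem:transform}, the middle term becomes $R\Gamma_{\dR}(U_k,\cK\otimes L)[-1]$. The associated long exact sequence is \eqref{eq:les}. It is compatible with $\partial$ because the triangle is defined over $\C$.
\end{proof}

All terms of \eqref{eq:les} have finite dimension, because $\cK|_U$ is holonomic.

\begin{Lemma}\label{lem:reg}
The $\mathcal D$-module $\cK|_U$ has regular singularities, including at the points of $D$.
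\end{Lemma}

\begin{proof}
In Case~I the sheaf $\cK$ is a logarithmic lattice near $D$. At $\pi$, a non-zero purely irregular formal summand would contribute its rank plus its irregularity to the multiplicity, hence at least two. So there is no such summand.

In Case~II, let $r$ be the rank of the vector bundle $\cK|_U$ and $\Irr_i$ its irregularity at $t_i$. Put $f_i=h^1(M_k,F_{t_i})-h^0(M_k,F_{t_i})$. Deligne's index formula \cite[II.6]{Deligne} gives $h^1_{\dR}-h^0_{\dR}=4r+2\sum\Irr_i$ for $\cK\otimes L$. Comparing with \eqref{eq:les}, we find
\begin{equation}\label{eq:count}
 \sum_{i=1}^4\big(r-f_i+2\Irr_i\big)=2 .
\end{equation}
By Lemma~\ref{lem:transform}, the groups $H^0(M_k,F_{t_i})$ and $H^1(M_k,F_{t_i})$ are the kernel and the cokernel of a local parameter $u$ acting on the stalk of $\cK$ at $t_i$. The torsion submodule of this stalk has finite-dimensional socle. It is thus the sum of a module of finite length and a divisible module, and its contribution to $f_i$ is at most zero.

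The torsion-free quotient $\cK'$ satisfies $\dim\cK'/u\cK'\le r$, with equality only if $\cK'$ is free. In the latter case $\cK'$ is a logarithmic lattice, and $\Irr_i=0$. Therefore every term of \eqref{eq:count} is non-negative, and a term with $\Irr_i>0$ would be at least three. Hence all $\Irr_i$ vanish.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Take a Jordan--H\"older filtration of $\cK|_U$ as a $\mathcal D$-module with an action of $\partial$. By Lemma~\ref{lem:transform}, all its factors are vector bundles with connection on $U_k$, except for one factor $\cN$ in Case~I. This factor has multiplicity one at $\pi$. Spread out all the factors over $X^\circ$. By Lemma~\ref{lem:reg} and Deligne's comparison theorem, their de Rham cohomology along $U$ may be computed topologically.

Choose $g\in\pi_1(X^\circ)$ whose trace on $\Phi(L)$ is not constant. Call a family of local systems on $X^\circ$, indexed by $L$, \emph{negligible} if the eigenvalues of $g$ lie in a finite set independent of $L$. For $L$ in a dense open subset of $M$, the local system $\Phi(L)$ is irreducible and is not a subquotient of the corresponding member of a given negligible family.

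The second term of \eqref{eq:les} does not depend on $L$, so it is negligible. The cohomology of any factor whose singular points do not move with $x$ is also negligible. Indeed, such a factor is topologically constant along $X^\circ$. So $g$ acts on the cohomology through an automorphism of the factor, which is independent of $L$.

It follows from \eqref{eq:les} that we are in Case~I, that $\pi$ is not constant, and that for $L$ in a dense open set
\begin{equation}\label{eq:subq}
 \Phi(L)\ \text{is a subquotient of}\ H^1_{\dR}(U_k,\cN\otimes L).
\end{equation}

We claim that $\cN$ is absolutely simple as a $\mathcal D$-module. Let $S$ be a simple submodule and put $S_j=S+\partial S+\dots+\partial^jS$. These are submodules which exhaust $\cN$, and $\partial$ induces $\mathcal D$-linear surjections $S_j/S_{j-1}\to S_{j+1}/S_j$. So all composition factors of $\cN$ are isomorphic to $S$. Since the multiplicity is one, $\cN=S$. Over $\bar k$ it is a sum of Galois conjugate simple modules. These have equal multiplicities at the $k$-point $\pi$, so there is only one of them. This proves the claim, and leaves two possibilities.

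Suppose that $\cN$ is supported at $\pi$. Then it is the direct image of a rank 1 connection $W$ on the graph of $\pi$, and $H^1_{\dR}(U_k,\cN\otimes L)=W\otimes\pi^*L$. By \eqref{eq:subq}, this has the same monodromy as $\Phi(L)$.

Otherwise $\cN$ is the minimal extension at $\pi$ of an absolutely irreducible regular connection. Let $K$ be the corresponding local system on the complement of the graph in $X^\circ\times U$. Its restriction $K_x$ is irreducible for very general $x$, hence for all $x$. The multiplicity of a regular minimal extension is the rank of $R-1$, where $R$ is the local monodromy. So $R$ is a pseudo-reflection. The third condition of Definition~\ref{def:kernel} holds for $\cK$ by Lemma~\ref{lem:transform}, since $2\nu_i\notin\Z$, and it passes to subquotients. Thus $K$ is a kernel.

The monodromy of $H^1_{\dR}(U_k,\cN\otimes L)$ is that of the middle term in
\[
 0\longrightarrow\Phi_K(L)_x\longrightarrow H^1\big(U,j_*K_x\otimes L\big)\longrightarrow\bigoplus_iH^1\big(\gamma_i,K_x\otimes L\big),
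\]
where $\gamma_i$ is a small loop around $t_i$. The last term does not depend on $L$. So \eqref{eq:subq} gives $\Phi(L)\cong\Phi_K(L)$ for $L$ in a dense open set.

In both cases, the equality of characters extends to all of $M$ by continuity.
\end{proof}

\section{The maps attached to algebraic solutions}\label{sec:pvi}

\begin{proof}[Proof of Theorem~\ref{thm:pvi}]
(1) Let $x$ turn around $P$, let $\Delta$ be a small disc centered at $t$, and put $\mu=e^{2\pi\mathrm i\nu_4}$. All cohomology is taken with coefficients in $j_*(K_x\otimes L)$. Outside $\Delta$ the family is constant and equal to $K^0_P\otimes L$. Hence the local monodromy $T_P$ satisfies a factorization
\begin{equation}\label{eq:var}
 T_P-1\colon\quad H^1(\P^1)\xrightarrow{\ a\ }H^1(\Delta)\xrightarrow{\ \mathrm{var}\ }H^1_c(\Delta)\xrightarrow{\ b\ }H^1(\P^1).
\end{equation}
On $\Delta$, the local system $K_x\otimes L$ is a sum of four local systems of rank 1. Their monodromies at $(\pi(x),t)$ are
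\[
 (\mu^2,1),\qquad(1,\mu^{-2}),\qquad(1,1),\qquad(\mu^2,\mu^{-2}).
\]
Only the last one, $S=\big((z-\pi(x))/(z-t)\big)^{2\nu_4}$, contributes to $H^1(\Delta)$ or $H^1_c(\Delta)$, and it contributes a line to each.

The system $S$ is trivial on $\partial\Delta$ and is invariant under rotating $z$ and $\pi(x)$ simultaneously about $t$. So the variation is that of a Dehn twist along $\partial\Delta$. Up to sign, it is the composite of the isomorphisms
\[
 H^1(\Delta,j_*S)\to H^1(\partial\Delta,S)\cong H^0(\partial\Delta,S)\to H^1_c(\Delta,j_*S).
\]
Since the last arrow is onto, the natural map $ab\colon H^1_c(\Delta)\to H^1(\Delta)$ vanishes. Thus $(T_P-1)^2=0$.

The kernel of $b$ is $H^0(\P^1\setminus\Delta)=\Hom(L^\vee,K^0_P)$. As $L$ is self-dual and $K^0_P$ is irreducible, $b$ vanishes exactly when $L\cong K^0_P$. By Poincar\'e duality the same holds for $a$. The statement now follows from \eqref{eq:var}.

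\smallskip
(2) Take distinct points $P,P'\in\pi^{-1}(t)$. Near the smooth point $K^0_P$ of $\Rep$, choose monodromy matrices for $\Phi_K(L)$ depending holomorphically on $L$. Suppose that all these representations are reducible. Then the nilpotent matrices $T_P-1$ and $T_{P'}-1$ preserve a common line, so they are proportional. By (1), the second does not vanish near $K^0_P$. Their ratio is then a holomorphic function on a surface with an isolated zero, which is impossible.

So the general $\Phi_K(L)$ is irreducible. An irreducible subgroup of $\mathrm{PGL}_2$ containing a non-trivial unipotent element is Zariski dense.

\smallskip
(3) The image is a closed surface by Proposition~\ref{prop:top}. Suppose that it equals $f^*R$. The morphism $f^*$ is finite, being the restriction to a subgroup of finite index, so $\dim R=2$. Remove from $T$ the points where the general local monodromy is trivial. By (2), we then have $\dim R=6g(Y)-6+2|T|$. Hence $(g(Y),|T|)$ is $(0,4)$ or $(1,1)$.

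By (1), $f$ sends $\pi^{-1}(t)$ into $T$. Since $d\ge5$, two distinct points $P,P'\in\pi^{-1}(t)$ have the same image $y$. The local monodromy at $y$ is unipotent on all of $R$.

Only finitely many points of $R$ are reducible or have trivial monodromy at $y$. On the sphere this holds because reducible characters, and characters with three punctures, are determined up to finitely many choices by the local eigenvalues. On the torus, the commutator of lifts to $\mathrm{SL}_2$ must have trace $-2$ on $R$, since trace $2$ means reducibility. The only exceptional point is then the representation onto the Klein four-group. All other points of $R$ have Zariski dense monodromy.

Let $\rho_L$ be the projectivization of the holomorphic family chosen in (2). Since $\Phi_K$ is finite, for $L\ne K^0_P$ close to $K^0_P$ the representation $\rho_L$ is Zariski dense and equals $\sigma_L\circ f_*$ for a representation $\sigma_L$ of $\pi_1(Y\setminus T)$. Choose a normal subgroup of finite index in $\pi_1(Y\setminus T)$ contained in the image of $f_*$. Its image under $\sigma_L$ is given by $\rho_L$ and has trivial centralizer. Each matrix of $\sigma_L$ is determined by its conjugation action on this image, so it depends holomorphically on $L$.

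The group $\mathrm{PGL}_2$ is affine, so $\sigma_L$ extends to $L=K^0_P$ by Hartogs' theorem. At this point, $T_P$ and $T_{P'}$ are conjugate to positive powers of one and the same unipotent element. But $T_P$ is trivial and $T_{P'}$ is not, by (1). This contradiction completes the proof.
\end{proof}

We end with an example. The Klein solution \cite{Boalch} has the generic exponents $\nu=\big(\frac17,\frac17,\frac17,\frac27\big)$. In this case $\Rep$ is the cubic surface
\[
 x_1^2+x_2^2+x_3^2+x_1x_2x_3=x_1+x_2+x_3,
\]
and the finite orbit is $\{0,1\}^3\setminus\{(1,1,1)\}$. The curve $X$ is rational and $\pi$ has degree seven.

\begin{Proposition}
For the Klein solution, the projectivization of $\Phi_K(L)$ has no singular points other than the seven unipotent points of $\pi^{-1}(t)$.
\end{Proposition}

\begin{proof}
Let $P$ lie over $0$, $1$ or $\infty$, and let $\Delta$ be as in \eqref{eq:local}. The trace of $K^0_x$ along $\partial\Delta$ is $0$ or $1$, so its eigenvalues there have order $4$ or $6$. All the local eigenvalues $e^{\pm2\pi\mathrm i\nu_i}$ are seventh roots of unity. This has two consequences.

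First, $K_x\otimes L$ has no invariants or coinvariants on $\partial\Delta$. Since $\chi(\Delta)=4-2-2=0$, we get $H^1_c(\Delta)=0$. Second, $K_x$ is irreducible on $\P^1\setminus\Delta$, so its automorphisms there are scalar. By \eqref{eq:local}, the local monodromy at $P$ is scalar.
\end{proof}

Thus the Klein solution gives a finite map from the above cubic surface to the character variety of the sphere with seven parabolic punctures. This map multiplies the symplectic form by seven, and its image is not a pullback locus. By Remark~\ref{rem:lax}, along the curve of configurations $\pi^{-1}(t)$, the corresponding Garnier system in four variables has a two-parameter family of solutions governed by Painlev\'e VI.

\end{document}
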